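\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\spr}{\operatorname{spr}}

\title{Exact convergence factors and optimized transmission conditions for
Schwarz methods with cross points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameters of optimized Schwarz methods are computed on model problems
without cross points, although most decompositions used in practice have them.
We solve the optimization problem with the cross points present, for overlapping
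Cartesian decompositions of a box into any number of subdomains, in any dimension
$d\ge2$, with data exchanged across faces. We prove that the convergence factor is
determined exactly by $d$ strip problems for complex diffusion, coupled by one
scalar equation. As a consequence, the Robin and Ventcell methods converge for all
positive parameters. For small overlap we prove matching upper and lower bounds on
the convergence factor and obtain the best parameters in closed form. They differ
from the known ones, because cross points carry localized error modes with complex
frequencies, whose damping rate is smaller by a factor $\sqrt2$ than the worst high
frequency rate on strips.
\end{abstract}

\section{Introduction}

Cross points, where more than two subdomains meet, appear as soon as a domain is
cut in more than one direction. They are the main gap between the theory of
optimized Schwarz methods and their use. We study them for the diffusion problem
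\begin{equation}\label{eq:pde}
  \eta u-\Delta u=f\quad\mbox{in $\Omega$},\qquad u=0\quad\mbox{on $\partial\Omega$},
  \qquad \eta\in\C,\ \Re\eta\ge0,
\end{equation}
which contains the Laplace, screened Laplace and complex diffusion equations.

Robin transmission conditions go back to Lions \cite{Lions}. Their parameters, and
those of the second order Ventcell conditions, are usually optimized for two
subdomains, see \cite{Gander06,GanderZhang}. Without overlap, cross points are
treated in \cite{GanderKwok,GanderSantugini,ClaeysParolin,Pechstein}. With overlap
Lions' energy argument does not apply, and convergence has been studied mainly for
two subdomains \cite{Kimn,LoiselSzyld} and for strips \cite{NatafNier,Bootland}.
Two lines of work are closest to ours. Garay, Magoul\`es and Szyld \cite{Garay}
consider Robin conditions on rectangular decompositions with cross points, and
prove convergence under hypotheses which they check numerically. Cuvelier, Gander
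and Halpern \cite{CGH} find eigenmodes of the iteration on $2\times2$ subdomains by
separation of variables, and use them to design coarse spaces; the spectral study
is continued in \cite{BCGH}. To our knowledge it has remained open whether such
modes determine the convergence factor, whether the method converges for all
positive parameters, and what the best parameters of the one-level method are.

We answer these three questions for Cartesian decompositions. Our starting point
is the analysis of complex diffusion on many strips by Dolean, Gander and Kyriakis
\cite{DGK}. Their key observation is that the iteration matrix simplifies at both
ends of the frequency range. At high frequencies it decouples into two subdomain
problems. At low frequencies the whole decomposition enters through a single
constant. The best parameters balance the two. We show that a decomposition with
cross points reduces to one complex diffusion problem on strips per coordinate
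direction, with complex shifts $z_1,\ldots,z_d$ which add up to $\eta$
(Theorem~\ref{th:exact}). Complex shifts are needed even for the Laplace equation.
One of them always has a nonnegative real part, and this gives convergence
(Theorem~\ref{th:conv}). We then apply the idea of \cite{DGK} in the complex plane.
For real $\eta$, overlap $\delta\to0$ and Robin parameter $p$ we obtain
\[
  p^*\sim K^{2/3}\delta^{-1/3},\qquad 1-\rho^*\sim 2(K\delta)^{1/3},
\]
where $K$ is explicit (Theorem~\ref{th:robin}), and a corresponding result for
Ventcell conditions (Theorem~\ref{th:ventcell}). Equioscillation is a conclusion of
our proofs and is not assumed.

We work at the continuous level, and every subdomain receives its data from its
face neighbors. Variants which combine the iterates by a partition of unity, like
optimized restricted additive Schwarz, give a different iteration near the cross
points and are not covered.

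\section{Optimized Schwarz methods with cross points}

Let $\Omega=(0,\ell_1)\times\cdots\times(0,\ell_d)$ with $d\ge2$. We cut the $i$th
side at points $0=x^i_0<\cdots<x^i_{J_i}=\ell_i$ into $J_i\ge2$ cells of arbitrary
widths $L^i_j$. For an overlap $0<\delta<\min L^i_j$ we put
\[
  I^i_j:=(x^i_{j-1}-\tfrac\delta2,\,x^i_j+\tfrac\delta2)\cap(0,\ell_i),\qquad
  \Omega_\bj:=I^1_{j_1}\times\cdots\times I^d_{j_d}.
\]
Each open face $F$ of $\Omega_\bj$ which is not on $\partial\Omega$ lies in the
neighbor $\Omega_{\bj(F)}$ whose index differs from $\bj$ by one in the normal
direction. The errors of the optimized Schwarz method vanish on $\partial\Omega$
and satisfy
\begin{equation}\label{eq:osm}
  \eta u^n_\bj-\Delta u^n_\bj=0\ \mbox{ in $\Omega_\bj$},\qquad
  \cB u^n_\bj=\cB u^{n-1}_{\bj(F)}\ \mbox{ on $F$},\qquad
  \cB:=\partial_\bn+p+q\partial_\bn^2 .
\end{equation}
Here $\bn$ is the outer normal of $\Omega_\bj$, $p>0$ and $q\ge0$. For $q=0$ this is
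the Robin condition. For $q>0$ it is the Ventcell condition, since
$\partial_\bn^2=\eta-\Delta_{\rm tangential}$ on the errors; we specify the corner
terms in Subsection~\ref{sec:sub}. In this section and the next, constants may
depend on the decomposition and on $p$, $q$, $\delta$.

\subsection{The one dimensional problem}

We fix a direction and drop its index. Let $V$ be the space of families $v=(v_j)$
with $v_j\in H^1(I_j)$ which vanish at $0$ and $\ell$. The intervals $I_j$ have
$M=2(J-1)$ end points inside $(0,\ell)$, two next to each cut point. At such an end
point of $I_j$ we evaluate $v_j$, $\cB v_j$ and $\cB v_{j'}$, where $j'$ is the
neighbor and the normal is that of $I_j$. This defines three vectors
$\gamma v,\,bv,\,cv\in\C^M$. Let
\[
  \mathfrak a(v,w):=\sum_j\int_{I_j}v_j'\bar w_j'+p\,\gamma v\cdot\overline{\gamma w},
  \qquad
  \mathfrak m(v,w):=\sum_j\int_{I_j}v_j\bar w_j+q\,\gamma v\cdot\overline{\gamma w}.
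\]
We use the Hilbert space $X:=\bigoplus_jL^2(I_j)$ if $q=0$, and $X:=(V,\mathfrak a)$
if $q>0$. In both cases $b$ and $c$ are bounded on $Y:=\{v\in V:v''\in X\}$, and
\begin{equation}\label{eq:green}
  \mathfrak a(v,w)+\mathfrak m(v'',w)=bv\cdot\overline{\gamma w},\qquad v\in Y,\ w\in V.
\end{equation}
For $\mu\in\C$ we define
\[
  A(\mu)v:=-v''\ \mbox{ on }\{v\in Y:bv=\mu\,cv\},\qquad
  Z(\mu):=\{z\in\C:\ -z\mbox{ is an eigenvalue of }A(\mu)\}.
\]
By \eqref{eq:green}, $A(0)$ is selfadjoint and positive on $X$ with compact
resolvent. Let $\nu_1\le\nu_2\le\cdots$ be its eigenvalues and $\phi_l$ real
orthonormal eigenfunctions, each supported in one $I_j$. Put
$\beta_l:=\gamma\phi_l$ if $q=0$ and $\beta_l:=\nu_l\gamma\phi_l$ if $q>0$. Then
\eqref{eq:green} with $w=\phi_l$ gives
\begin{equation}\label{eq:coef}
  (z+\nu_l)(v,\phi_l)_X=\beta_l\cdot bv\qquad\mbox{if $v\in Y$ and $v''=zv$.}
\end{equation}
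For $z\notin Z(0)$ let $G(z)h\in Y$ be the solution of $v''=zv$, $bv=h$.

\begin{lemma}[One dimensional estimates]\label{lem:1d}
We have $\nu_l\asymp l^2$, $|\beta_l|\le C$ and $|c\phi_l|\le Cl$. For
$|\arg z|\le3\pi/4$,
\[
  \|G(z)\|\le C(1+|z|)^{-3/4},\qquad\|c\,(z+A(0))^{-1}\|\le C(1+|z|)^{-1/4}.
\]
\end{lemma}
\begin{proof}
The condition $\gamma v=0$ has finite codimension in $V$, so the $\nu_l$ interlace
with the Dirichlet eigenvalues of the $I_j$ up to a fixed shift of the index. Hence
$\nu_l\asymp l^2$. Each $\phi_l$ is a sinusoid of frequency $\sqrt{\nu_l}$, with
amplitude $O(1)$ if $q=0$ and $O(1/l)$ if $q>0$. This bounds $c\phi_l$, and
$\beta_l$ if $q=0$. If $q>0$, then $b\phi_l=0$ reads
$(q\nu_l-p)\gamma\phi_l=\partial_\bn\phi_l=O(1)$, which bounds $\beta_l$. In the
sector, $|z+\nu_l|\ge C^{-1}(|z|+l^2)$. By \eqref{eq:coef} and the Cauchy--Schwarz
inequality, the squares of the two norms are thus at most
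$C\sum_l(|z|+l^2)^{-2}$ and $C\sum_ll^2(|z|+l^2)^{-2}$.
\end{proof}

\subsection{The iteration matrix on strips}

The matrix $T(z):=c\,G(z)$ is the iteration matrix for complex diffusion on strips
studied in \cite{DGK}, where $z$ is $\eta$ plus the square of a real tangential
frequency. Wherever $T(z)$ is defined, $z\in Z(1/\lambda)$ means that $\lambda$ is
an eigenvalue of $T(z)$. We need $T(z)$ for general complex $z=s^2$, $\Re s\ge0$.

Let $\Lambda(z)\in\C^{M\times M}$ be the Dirichlet to Neumann matrix of $v''=zv$ on
the \emph{nonoverlapping} cells, with $v(0)=v(\ell)=0$. It is holomorphic except at
the points $-(m\pi/L_j)^2$, $m\ge1$. It has orthonormal eigenvectors independent of
$z$. Its eigenvalues are $s\tanh(sL_j/2)$ and $s\coth(sL_j/2)$ for the interior
cells, and $s\coth(sL_j)$ for the two end cells. Let $\Pi$ be the permutation which
swaps the two entries belonging to each cut point, and let
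\begin{gather*}
  N:=(p+qz)\cosh\tfrac{s\delta}2+s\sinh\tfrac{s\delta}2,\qquad
  D:=\cosh\tfrac{s\delta}2+\tfrac{p+qz}{s}\sinh\tfrac{s\delta}2,\\
  P:=\frac ND,\qquad R:=\frac{P-s}{P+s}=\frac{p+qz-s}{p+qz+s}\,e^{-s\delta}.
\end{gather*}
Thus $R$ is the classical two subdomain convergence factor. We write $\spr$ for the
spectral radius.

\begin{lemma}[Strip iteration matrix]\label{lem:strip}
\begin{enumerate}
\item[(a)] If $\Lambda(z)$ is defined and $D\ne0$, then $z\in Z(1/\lambda)$ if and
only if
\begin{equation}\label{eq:char}
  \det\big(\lambda(P+\Lambda)-\Pi(P-\Lambda)\big)=0,
\end{equation}
and $T=\Pi(P-\Lambda)(P+\Lambda)^{-1}$ whenever the inverse exists.
\item[(b)] If $z\notin(-\infty,0)$, then $D\ne0$ and $P=\alpha_1+z\alpha_2$ with real
numbers $\alpha_1>0$ and $\alpha_2\ge0$ which depend on $z$.
\item[(c)] If $\Re z\ge0$, then $\|T(z)\|\le1$ and $\spr T(z)<1$. If in addition
$z\neq0$, then $\|T(z)\|<1$. This remains true for $\delta=0$, where $P=p+qz$.
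\item[(d)] For $z\notin(-\infty,0]$, the matrix $\Pi T(z)$ is normal with eigenvalues
\begin{equation}\label{eq:cell}
  \frac{R\pm e^{-sL_j}}{1\pm Re^{-sL_j}}\ \mbox{ (interior cells)},\qquad
  \frac{R-e^{-2sL_j}}{1-Re^{-2sL_j}}\ \mbox{ (end cells)}.
\end{equation}
In particular $T(z)\to0$ as $z\to\infty$ in the sector $|\arg z|\le3\pi/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v''=zv$, and let $y\in\C^M$ contain the values of the $v_j$ at the cut points.
The outer derivatives there are $\Lambda y$. Continuing each $v_j$ from a cut point
by $\delta/2$ outward and inward gives $bv=(N+D\Lambda)y$ and
$cv=\Pi(N-D\Lambda)y$. This proves (a).

The function $\psi(t):=\cosh s(\frac\delta2-t)+\frac{p+qz}s\sinh s(\frac\delta2-t)$
satisfies $\psi''=z\psi$, $\psi(0)=D$, $\psi'(0)=-N$, $\psi(\frac\delta2)=1$ and
$\psi'(\frac\delta2)=-(p+qz)$. Integration by parts gives
\[
  N\bar D=p+\int_0^{\delta/2}|\psi'|^2+z\Big(q+\int_0^{\delta/2}|\psi|^2\Big),
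\]
and (b) follows.

Similarly $y^*\Lambda y=a_1+za_2$, where $a_1=\int|v'|^2$ and $a_2=\int|v|^2$ are
taken over the cells. For $\Re z\ge0$ the matrix $P+\Lambda$ is therefore
invertible, and
\[
  |(P+\Lambda)y|^2-|(P-\Lambda)y|^2=4\Re(\bar P\,y^*\Lambda y)\ge4\alpha_1a_1\ge0 .
\]
If $y\ne0$ and $a_1=0$, then $v$ is constant on each cell, so $z=0$ and
$\Lambda y=0$. If moreover $y$ corresponds to an eigenvalue with $|\lambda|=1$, then
$\Pi y=\lambda y$. The constants then have the same modulus on all cells. They
vanish on the first cell, which is a contradiction. This proves (c).

Inserting $P=s(1+R)/(1-R)$ and the eigenvalues of $\Lambda$ into (a) gives
\eqref{eq:cell}. Finally $\Re(p/s+qs)>0$, so $|R|\le e^{-\delta\Re s}$, which
completes (d).
\end{proof}

\subsection{Substructured form}\label{sec:sub}

The iterates lie in the Hilbert tensor product $\cX:=X_1\otimes\cdots\otimes X_d$.
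This is $\bigoplus_\bj L^2(\Omega_\bj)$ if $q=0$, and a space with square integrable
mixed first derivatives if $q>0$. The data on the faces normal to direction $i$ lie
in the space $\cG_i$ obtained by replacing the factor $X_i$ by $\C^{M_i}$. We put
$\cG:=\bigoplus_i\cG_i$.

The subdomain problems are understood in the weak sense, with the tensor product
forms built from $\mathfrak a$ and $\mathfrak m$. For $d=2$ this means
\begin{multline*}
  \int_{\Omega_\bj}(\nabla u\cdot\nabla\bar w+\eta u\bar w)
  +\int_{\rm faces}\big((p+q\eta)u\bar w+q\,\partial_\tau u\,\partial_\tau\bar w\big)
  +\sum_{\rm corners}(2pq+q^2\eta)u\bar w\\
  =\int_{\rm faces}g\bar w+q\sum_{\rm corners}(g_1+g_2)\bar w ,
\end{multline*}
where $\partial_\tau$ is the tangential derivative, and only the faces and corners
inside $\Omega$ count. For $q=0$ this is the usual Robin problem. In any dimension
the solution $u=\cS g$ is given by
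\begin{equation}\label{eq:S}
  \big(\eta+\textstyle\sum_i\nu_{l_i}\big)\,(\cS g,\phi_{l_1}\otimes\cdots\otimes\phi_{l_d})
  =\sum_i\,(g_i,\phi_{l_1}\otimes\cdots\otimes\beta_{l_i}\otimes\cdots\otimes\phi_{l_d}).
\end{equation}
With $c_i$ acting in the $i$th variable, let $\cT g:=(c_i\cS g)_{i=1}^d$. The method
\eqref{eq:osm} is then $u^n=\cS\cT^ng^0$. We call $u=v_1\otimes\cdots\otimes v_d$ a
\emph{product solution} if $v_i\in Y_i$, $v_i''=z_iv_i$ and $\sum_iz_i=\eta$.

\begin{lemma}[Substructured iteration]\label{lem:sub}
The operators $\cS:\cG\to\cX$ and $\cT:\cG\to\cG$ are bounded. If $u$ is a product
solution and $g=(b_iu)_i$, then $\cS g=u$ and $\cT g=(c_iu)_i$. Such data $g$ span a
dense subspace of $\cG$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $\cG_1$. It has an orthogonal basis of elements
$g=h\otimes\phi_{l_2}\otimes\cdots\otimes\phi_{l_d}$. These are the data of the
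product solutions
\[
  \cS g=G_1(z)h\otimes\phi_{l_2}\otimes\cdots\otimes\phi_{l_d},\qquad
  z=\eta+\nu_{l_2}+\cdots+\nu_{l_d},\quad\Re z>0 .
\]
This gives the density. Since $G_1$ and $T_1$ are bounded for $\Re z\ge0$, so are
$\cS$ and $c_1\cS$ on $\cG_1$. For fixed $l_3,\ldots,l_d$, the operator $c_2\cS$ is by
\eqref{eq:coef} a block matrix in $(l_1,l_2)$ with entries
$(c_2\phi_{l_2})\beta_{l_1}^T/(z+\nu_{l_1})$. By Lemma~\ref{lem:1d} their norms are at
most $Cl_2/(l_1^2+l_2^2)\le2C/(l_1+l_2)$. The matrix $(1/(l_1+l_2))$ is bounded on
$\ell^2$ by Hilbert's inequality, so $c_2\cS$ is bounded. The same holds for $c_i\cS$
with $i\ge3$.

Solutions of $\eta u=\Delta u$ which converge in $L^2$ converge locally uniformly with
all derivatives. The continuous extension of $\cT$ therefore agrees with the
classical traces on the open faces. Finally, a product solution satisfies
\eqref{eq:S}, by \eqref{eq:coef} and $\eta+\sum\nu_{l_i}=\sum(z_i+\nu_{l_i})$.
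\end{proof}

The convergence factor is the worst asymptotic error reduction per step,
\[
  \rho=\rho(p,q,\delta):=\limsup_{n\to\infty}\|\cS\cT^n\|^{1/n},
\]
and the best transmission conditions are those which minimize it.

\section{Reduction to complex diffusion on strips}

We call a number $\lambda\ne0$ \emph{separated} if there are complex numbers $z_i$
with
\begin{equation}\label{eq:sep}
  z_1+\cdots+z_d=\eta,\qquad z_i\in Z_i(1/\lambda),\quad i=1,\ldots,d .
\end{equation}
Separated numbers are eigenvalues of $\cT$, as in the $2\times2$ case \cite{CGH}. The
difficulty is to show that nothing else influences $\rho$, since we know neither that
$\cT$ is normal nor that its eigenfunctions are complete.

\subsection{The exact convergence factor}

We use the classical device of inverting a Kronecker sum by integrating a product of
exponentials, see e.g. \cite{Grasedyck}. Here it is applied to the nonselfadjoint
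operators $A_i(\mu)$, where $\mu$ is the variable of the generating function of the
iterates.

Let $\mu$ range over a bounded set. By Lemma~\ref{lem:strip}(d) there is an $r_0$ such
that $\|\mu T(z)\|\le\frac12$ in $\Sigma:=\{|z|\ge r_0,\ |\arg z|\le3\pi/4\}$. For
$z\in\Sigma$ the function $G_\mu(z)h:=G(z)(I-\mu T(z))^{-1}h$ solves $v''=zv$ with
$(b-\mu c)v=h$. Hence
\[
  (z+A(\mu))^{-1}=(z+A(0))^{-1}+\mu\,G_\mu(z)\,c\,(z+A(0))^{-1}.
\]
By Lemma~\ref{lem:1d} this resolvent is $O(|z|^{-1})$ in $\Sigma$, and it is compact.
Since $X$ is a Hilbert space, the bound also implies that $A(\mu)$ is densely
defined. So $-A(\mu)$ generates a compact analytic semigroup $E$. We write
\[
  E(t,\mu)=\frac1{2\pi\ii}\int_{\partial\Sigma}e^{zt}(z+A(\mu))^{-1}dz,\qquad
  F(t,\mu):=\frac1{2\pi\ii}\int_{\partial\Sigma}e^{zt}G_\mu(z)\,dz .
\]
Both operators are entire in $\mu$. Moving the circular part of the contour to the
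radius $\max(r_0,1/t)$ shows that $\|E\|\le C$ and $\|F\|\le Ct^{-1/4}$ for
$0<t\le1$, locally uniformly in $\mu$. For $0<\tau\le1$ we can thus define the entire
families
\[
  \cE(\tau,\mu):=e^{-\eta\tau}\bigotimes_iE_i(\tau,\mu),\qquad
  \cW(\tau,\mu)g:=\int_0^\tau e^{-\eta t}\sum_i
  \big(E_1\otimes\cdots\otimes F_i\otimes\cdots\otimes E_d\big)(t,\mu)\,g_i\,dt .
\]

\begin{lemma}[Factorization]\label{lem:fact}
For all $\mu\in\C$ and $0<\tau\le1$,
\begin{equation}\label{eq:fact}
  (I-\cE(\tau,\mu))\,\cS=\cW(\tau,\mu)\,(I-\mu\cT).
\end{equation}
\end{lemma}
\begin{proof}
Let $v\in Y$ with $v''=z_0v$, and let $h:=(b-\mu c)v$. Then $v-G_\mu(z)h$ lies in the
domain of $A(\mu)$, and $z+A(\mu)$ maps it to $(z-z_0)v$. Therefore
\[
  (z-z_0)(z+A(\mu))^{-1}v=v-G_\mu(z)h .
\]
We multiply by $e^{zt}/2\pi\ii$ and integrate over $\partial\Sigma$. This gives
$E'v-z_0Ev=-Fh$, that is
\[
  \frac{d}{dt}\big(e^{-z_0t}Ev\big)=-e^{-z_0t}F\,(b-\mu c)v .
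\]
Now let $u=\bigotimes v_i$ be a product solution with data $g$. Since $\sum z_i=\eta$,
we have $\cE(t,\mu)u=\bigotimes_i(e^{-z_it}E_iv_i)$. By the product rule, the
derivative of this function is minus the integrand of $\cW$ applied to
$((b_i-\mu c_i)u)_i=(I-\mu\cT)g$. Integrating from $0$ to $\tau$ gives \eqref{eq:fact}
for this $g$. Both sides are bounded, and such $g$ span a dense subspace.
\end{proof}

\begin{theorem}[Exact Convergence Factor]\label{th:exact}
The nonzero eigenvalues of $\cT$ are exactly the separated numbers. They can
accumulate only at $0$, and $\rho$ is the largest of their moduli (zero if there are
none).
\end{theorem}
\begin{proof}
Let $\lambda$ be separated. The product $u\neq0$ of the corresponding eigenfunctions is
a product solution with $c_iu=\lambda b_iu$. By Lemma~\ref{lem:sub} its data satisfy
$\cS g=u$ and $\cT g=\lambda g$. So $\lambda$ is an eigenvalue, and $\rho\ge|\lambda|$.

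For an analytic semigroup, the nonzero spectrum of $e^{-\tau A}$ is the image of the
spectrum of $A$ under $\nu\mapsto e^{-\tau\nu}$ \cite[Chapter IV]{EngelNagel}. The
spectrum of a tensor product of bounded operators is the product of their spectra
\cite{BrownPearcy}. The nonzero spectrum of $\cE(\tau,\mu)$ thus consists of the
countably many numbers $e^{\tau(z_1+\cdots+z_d-\eta)}$ with $z_i\in Z_i(\mu)$.
Consequently:
\begin{quote}
$(*)$ If $\mu\ne0$ and $1/\mu$ is not separated, then $I-\cE(\tau,\mu)$ is invertible
for all but countably many $\tau$. If $1/\mu$ is separated, it is invertible for no
$\tau$.
\end{quote}
Let $\cT g=\lambda g\ne0$. Then $\cS g\ne0$, because $\cT g$ is a trace of $\cS g$. By
\eqref{eq:fact}, $\cE(\tau,1/\lambda)\cS g=\cS g$ for all $\tau$. So $\lambda$ is
separated by $(*)$.

The family $\cE(\tau,\cdot)$ is entire with compact values, and $\|\cE(\tau,0)\|<1$. By
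the analytic Fredholm theorem, $(I-\cE(\tau,\mu))^{-1}$ is meromorphic in $\mu\in\C$.
Together with $(*)$ this proves the statement on accumulation. For small $|\mu|$,
\eqref{eq:fact} gives
\[
  \sum_{n\ge0}\mu^n\cS\cT^n=(I-\cE(\tau,\mu))^{-1}\cW(\tau,\mu).
\]
The right-hand side is a meromorphic function on $\C$, which is therefore independent
of $\tau$. By $(*)$ it has poles only at reciprocals of separated numbers. The radius
of convergence $1/\rho$ of the series is thus at least the smallest modulus of such a
reciprocal.
\end{proof}

\subsection{Convergence and scalability}

\begin{theorem}[Convergence for All Parameters]\label{th:conv}
For $\Re\eta\ge0$, $p>0$, $q\ge0$ and $0<\delta<\min L^i_j$,
\begin{equation}\label{eq:halfplane}
  \rho\le\max_i\ \sup_{\Re z\ge\Re\eta/d}\spr T_i(z)<1 .
\end{equation}
If $\Re\eta>0$ and all cell widths lie in $[L_{\min},L_{\max}]$, then
$\rho\le\bar\rho<1$, where $\bar\rho$ does not depend on the number of subdomains.
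\end{theorem}
\begin{proof}
In \eqref{eq:sep} at least one $z_i$ has $\Re z_i\ge\Re\eta/d$, and $\lambda$ is an
eigenvalue of $T_i(z_i)$. This gives the first inequality. By Lemma~\ref{lem:strip},
$\spr T_i(z)$ is continuous and smaller than one in this half plane, and tends to zero
at infinity. This gives the second.

For the last claim, $\|T_i(z)\|$ is the largest modulus of the numbers
\eqref{eq:cell}. These moduli depend continuously on $z$ and on one cell width only.
They are smaller than one for $z\ne0$, and tend to zero as $z\to\infty$, uniformly in
the width. Compactness gives $\bar\rho$.
\end{proof}

\section{The convergence factor for small overlap}

From now on $\eta\ge0$ is real, the cut points are fixed, and $\delta\to0$. The
parameters may depend on $\delta$ in any way within the range
\begin{equation}\label{eq:range}
  p\ge p_0,\qquad0\le q\le q_0,
\end{equation}
where $p_0,q_0>0$ are arbitrary fixed numbers.

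\subsection{The low frequency constant}

In each direction, and for real $z\ge-(\pi/\ell)^2$, let
\begin{equation}\label{eq:kappa}
  \kappa(z):=\min\Big\{\int_0^\ell(|v'|^2+z|v|^2):\ v\in H^1_0(0,\ell),\ \
  2\sum_{j=1}^{J-1}|v(x_j)|^2=1\Big\}.
\end{equation}
Let $Q_\pm:=(I\pm\Pi)/2$, and let $\Lambda^+(z)$ be the compression of $\Lambda(z)$ to
the range of $Q_+$. Then $\kappa(z)$ is the smallest eigenvalue of $\Lambda^+(z)$. This
matrix is symmetric and tridiagonal with nonzero off-diagonal entries, so the
eigenvalue is simple and analytic in $z$. We have $\kappa'(z)=\int|v|^2>0$ for the
minimizer $v$, and $\kappa$ increases from $0$ to $\infty$. Hence there are unique
numbers $K>0$ and $\theta_i>-(\pi/\ell_i)^2$ with
\begin{equation}\label{eq:K}
  \kappa_1(\theta_1)=\cdots=\kappa_d(\theta_d)=K,\qquad\theta_1+\cdots+\theta_d=\eta .
\end{equation}
Summing \eqref{eq:kappa} over the directions shows that $K$ is the minimum over
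$H^1_0(\Omega)$ of $\int_\Omega(|\nabla u|^2+\eta|u|^2)/(2\int_\Gamma|u|^2)$, where
$\Gamma$ is the union of the cuts. The product of the minimizers attains it.

With $P_0:=P(0)=p/(1+p\delta/2)$ we define
\[
  \eps_0:=\frac K{P_0},\qquad\eps_1:=\sqrt{p(2q+\delta)},\qquad
  \eps_2:=\sqrt{\delta/q},\qquad\eps:=\min\{\eps_0,\eps_1,\eps_2\},
\]
where $\eps_2=\infty$ if $q=0$. Then
\begin{equation}\label{eq:prod}
  \eps^3\le\eps_0\eps_1^2=K(1+\tfrac{p\delta}2)(2q+\delta),\qquad
  \eps^5\le\eps_0\eps_1^2\eps_2^2=K(1+\tfrac{p\delta}2)(2+\tfrac\delta q)\,\delta .
\end{equation}
If $p\delta\ge1$, then $\eps_0=O(\delta)$. Otherwise we use the first inequality for
$q\le\delta$ and the second for $q\ge\delta$. In all cases $\eps=O(\delta^{1/5})$.

We will show that $(1-\rho)/\eps\to2$. It suffices to consider a sequence $\delta\to0$
of parameters in \eqref{eq:range}, and we may pass to subsequences. We therefore assume
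that the same term always attains the minimum $\eps$, and that
\[
  p\to\bar p\in[p_0,\infty],\qquad q\to\bar q,\qquad P_0\eps\to\bar\kappa\in[0,K].
\]
Put $\omega:=\bar q/\bar p$. If $\bar p<\infty$, then $\bar\kappa=0$, so
$\omega\bar\kappa=0$ in all cases. The formulas for $N$ and $D$ give
\begin{equation}\label{eq:Plim}
  D(z)/D(0)\to1,\qquad P(z)/P_0\to1+\omega z,\qquad\mbox{locally uniformly in $z$.}
\end{equation}

\subsection{Upper bound for $\rho$}

\begin{lemma}[No slower modes]\label{lem:upper}
We have $\liminf(1-\rho)/\eps\ge2$.
\end{lemma}
\begin{proof}
Suppose not. By Theorem~\ref{th:exact} there are, along a subsequence, separated numbers
with $1-|\lambda|\le(2-\zeta)\eps$ for a fixed $\zeta>0$. Put $\hat\theta_i:=\theta_i$
if $\bar p=\infty$, and $\hat\theta_i:=\eta/d$ otherwise. Since
$\sum\hat\theta_i=\eta$, some $z_i$ in \eqref{eq:sep} satisfies
$\Re z_i\ge\hat\theta_i$. We may assume that $i$ is fixed, and drop it. After passing to
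a further subsequence, one of three cases occurs.

\emph{Case 1: $z$ converges and $\bar p<\infty$.} Then $T(z)$ converges to the matrix
for $\delta=0$. Its spectral radius is smaller than one by Lemma~\ref{lem:strip}(c),
which contradicts $|\lambda|\to1$.

\emph{Case 2: $z$ converges and $\bar p=\infty$.} Then $\Lambda(z)$ is bounded,
$P_0\to\infty$, and \eqref{eq:Plim} gives $T=\Pi(I-2\Lambda/P_0)+o(1/P_0)$. Since
$\Pi\Lambda\Pi+\Lambda=2(Q_+\Lambda Q_++Q_-\Lambda Q_-)$,
\[
  T^2=I-\frac4{P_0}\big(Q_+\Lambda Q_++Q_-\Lambda Q_-\big)+o(1/P_0).
\]
For $y$ in the range of $Q_+$ the cell solution $v$ lies in $H^1_0(0,\ell)$, so
\[
  \Re\,y^*\Lambda(z)y\ge\int_0^\ell(|v'|^2+\theta|v|^2)\ge K|y|^2 .
\]
Changing the sign on every second cell commutes with $\Lambda$ and exchanges the ranges
of $Q_+$ and $Q_-$. The same bound thus holds on the range of $Q_-$. We obtain
$|\lambda|^2\le\|T^2\|\le1-(4+o(1))\eps_0$, a contradiction.

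\emph{Case 3: $|z|\to\infty$.} Write $s=ke^{\ii\varphi}$, so that $k\to\infty$ and
$|\varphi|\le\pi/4+o(1)$. By Lemma~\ref{lem:strip}(b), $\arg P$ lies between $0$ and
$2\varphi$. Hence $w:=s/P$ satisfies $|\arg w|\le|\varphi|$. The eigenvalues of
$\Lambda$ have the form $s\chi$ with $\chi\to1$, and $R=(1-w)/(1+w)$. Therefore
\[
  1-|\lambda|^2\ge1-\|T\|^2=\min_\chi\frac{4\Re(w\chi)}{|1+w\chi|^2}
  =(1+o(1))(1-|R|^2).
\]
It follows that $-\log|R|\le(2-\zeta+o(1))\eps$.

Put $\tilde w:=p/s+qs$ and $t:=p/k+qk$. Then $\Re\tilde w=t\cos\varphi$ and
$|\tilde w|\le t$, so
\[
  -\log|R|=\delta\Re s+\operatorname{artanh}\frac{2\Re\tilde w}{1+|\tilde w|^2}
  \ge H\cos\varphi,\qquad H:=\delta k+\frac{2t}{1+t^2}.
\]
Thus $H\le\sqrt2\,(2-\zeta+o(1))\eps\to0$, and along a subsequence $t\to0$ or
$t\to\infty$. There are three possibilities:
\begin{itemize}
\item If $t\to0$, then $H\sim2p/k+(2q+\delta)k\ge2\sqrt2\,\eps_1$.
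\item If $t\to\infty$ and $qk^2/p\to\infty$, then
$H\sim\delta k+2/(qk)\ge2\sqrt2\,\eps_2$.
\item If $t\to\infty$ and $qk^2/p$ is bounded, then $H\ge C^{-1}k(\delta/2+1/p)$, so
$H/\eps_0\to\infty$.
\end{itemize}
Each of them contradicts the upper bound on $H$.
\end{proof}

\subsection{Cross point modes}

The factor $\cos\varphi$ in Case 3 is equal to one for the real frequencies of a strip
decomposition, while we had to allow $1/\sqrt2$. This loss really occurs. To see why,
consider the Laplace equation on four overlapping quadrants of the plane, and
$s=ke^{\ii\pi/4}$. Since $s^2+\bar s^2=0$, the function $e^{-s|x|-\bar s|y|}$ is
harmonic in each quadrant. It decays away from the cross point. Continued analytically
into the overlap, it is an eigenfunction of the iteration whenever $R(s)$ is real. The
next lemma finds such modes on the actual decomposition.

We use Hurwitz's theorem in several variables, a consequence of the Rouch\'e principle
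\cite{AY}. If holomorphic maps from an open set of $\C^m$ to $\C^m$ converge locally
uniformly to a map with an isolated zero, then they eventually have zeros converging to
it.

\begin{lemma}[Existence of the slowest modes]\label{lem:lower}
There are separated numbers $\lambda=1-(2+o(1))\eps$.
\end{lemma}
\begin{proof}
We put $\lambda=1-\eps\xi$ with $\xi$ near $2$, and determine the limit of the condition
$z\in Z(1/\lambda)$ on two scales.

\emph{Bounded $z$.} Let $z$ be near a real point $\ge-(\pi/\ell)^2$. The matrix in
\eqref{eq:char} is $(\lambda+\Pi)\Lambda+P(\lambda-\Pi)$. We divide its rows in the range
of $Q_+$ by $1+\lambda$, and those in the range of $Q_-$ by $P_0(1+\lambda)$. The two
block rows become
\[
  Q_+\Lambda-\frac{P\eps\xi}{1+\lambda}\,Q_+,\qquad
  \frac P{P_0}\,Q_--\frac{\eps\xi}{P_0(1+\lambda)}\,Q_-\Lambda .
\]
By \eqref{eq:Plim} and $\omega\bar\kappa=0$, the determinant converges locally uniformly
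to
\begin{equation}\label{eq:low}
  (1+\omega z)^{J-1}\det\big(\Lambda^+(z)-\tfrac12\bar\kappa\xi\big).
\end{equation}

\emph{Large $z$.} Suppose that $\eps=\eps_1$ or $\eps=\eps_2$. We put $s=k\sigma$ with
$\sigma$ near $e^{\pm\ii\pi/4}$, and choose
\[
  k:=\sqrt{\frac{2p}{2q+\delta}}=\frac{\sqrt2\,p}{\eps}\ \mbox{ if $\eps=\eps_1$},\qquad
  k:=\sqrt{\frac2{q\delta}}=\frac{\sqrt2}{q\,\eps}\ \mbox{ if $\eps=\eps_2$}.
\]
In the first case $p/s+qs=O(\eps)$, and
\[
  -R=1-\frac{2p}s-(2q+\delta)s+O(\eps^2).
\]
In the second case $\sqrt{\delta/q_0}\le\eps_2\le\eps_0$ forces $p=O(\delta^{-1/2})$. So
$p/(qz)=O(p\delta)\to0$, and
\[
  R=1-\frac2{qs}-\delta s+o(\eps).
\]
In both cases $\pm R=1-\sqrt2\,\eps(\sigma+1/\sigma)+o(\eps)$. By \eqref{eq:range} we
have $k\ge C^{-1}/\eps$. The exponentials in \eqref{eq:cell} are thus $o(\eps)$, and
$T=R\Pi+o(\eps)$. Both eigenspaces of $\Pi$ have dimension $J-1$. Hence
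$(2\eps)^{1-J}\det(\lambda-T(k^2\sigma^2))$ converges locally uniformly to
\begin{equation}\label{eq:high}
  \big(\sqrt2(\sigma+1/\sigma)-\xi\big)^{J-1}.
\end{equation}

\emph{The case $\eps=\eps_0$.} Here $\bar p=\infty$, $\omega=0$ and $\bar\kappa=K$. We use
\eqref{eq:low} in all directions, together with $\sum z_i=\eta$. The limit system has the
zero $z_i=\theta_i$, $\xi=2$. Near it the equations are equivalent to
$\kappa_i(z_i)=K\xi/2$ and $\sum z_i=\eta$. Since all $\kappa_i'(\theta_i)$ are positive,
the zero is isolated.

\emph{The cases $\eps=\eps_1$ and $\eps=\eps_2$.} We use \eqref{eq:high} in directions $1$
and $2$, with $z_i=k^2\sigma_i^2$, and \eqref{eq:low} in the remaining directions. After
division by $k^2$, the equation $\sum z_i=\eta$ converges to $\sigma_1^2+\sigma_2^2=0$.
The limit system has the zero
\[
  \sigma_1=e^{\ii\pi/4},\qquad\sigma_2=e^{-\ii\pi/4},\qquad\xi=2,\qquad
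  z_i=\kappa_i^{-1}(\bar\kappa)\quad(i\ge3).
\]
Near it, the two equations from \eqref{eq:high} force $\sigma_1\sigma_2=1$. Then
$\sigma_1^4=-1$, which fixes $\sigma_1$, $\sigma_2$ and $\xi$. Each $z_i$ with $i\ge3$ is
then a zero of the holomorphic function \eqref{eq:low}, which does not vanish
identically. So this zero is isolated too.

In all cases Hurwitz's theorem gives solutions of \eqref{eq:sep} with $\xi\to2$.
\end{proof}

Combining Lemmas~\ref{lem:upper} and~\ref{lem:lower} with Theorem~\ref{th:exact}, we
arrive at the following result.

\begin{theorem}[Asymptotic Convergence Factor]\label{th:asym}
Let $\eta\ge0$, and let $K$ be given by \eqref{eq:K}. As $\delta\to0$, uniformly for
$p\ge p_0$ and $0\le q\le q_0$,
\[
  1-\rho=(2+o(1))\,\min\Big\{K\Big(\frac1p+\frac\delta2\Big),\ \sqrt{p(2q+\delta)},\
  \sqrt{\delta/q}\Big\}.
\]
\end{theorem}

\section{Optimized Robin and Ventcell transmission conditions}

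We call a choice of parameters \emph{asymptotically optimal} if the ratio of its value
of $1-\rho$ to the supremum of $1-\rho$ over all competing choices tends to one as
$\delta\to0$.

\subsection{Optimization for a given number of subdomains}

\begin{theorem}[Robin Optimization with Cross Points]\label{th:robin}
Let $\eta\ge0$ and $q=0$. Among all $p\ge p_0$, a choice $p^*$ is asymptotically optimal
if and only if
\[
  p^*\sim K^{2/3}\delta^{-1/3},\qquad\mbox{and then}\qquad1-\rho\sim2K^{1/3}\delta^{1/3}.
\]
\end{theorem}
\begin{proof}
The stated choice gives $\eps_0\sim\eps_1\sim(K\delta)^{1/3}$. Any choice with
$\eps\ge C^{-1}\delta^{1/3}$ has $p=O(\delta^{-1/3})$, because $\eps\le\eps_0$. For it,
\eqref{eq:prod} gives $\eps^3\le\eps_0\eps_1^2\sim K\delta$. Asymptotic equality holds
exactly when $\eps_0\sim\eps_1$, which determines $p$. Now apply Theorem~\ref{th:asym}.
\end{proof}

\begin{theorem}[Ventcell Optimization with Cross Points]\label{th:ventcell}
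Let $\eta\ge0$. Among all $p\ge p_0$ and $0\le q\le q_0$, a choice $(p^*,q^*)$ is
asymptotically optimal if and only if
\[
  p^*\sim2^{-1/5}K^{4/5}\delta^{-1/5},\qquad q^*\sim2^{-2/5}K^{-2/5}\delta^{3/5},
\]
and then $1-\rho\sim2^{6/5}K^{1/5}\delta^{1/5}$.
\end{theorem}
\begin{proof}
The stated choice gives $\eps_0\sim\eps_1\sim\eps_2\sim(2K\delta)^{1/5}$. Any choice with
$\eps\ge C^{-1}\delta^{1/5}$ has $p\delta\to0$. By the first inequality in
\eqref{eq:prod} it also has $\delta/q\to0$. The second inequality then gives
$\eps^5\le\eps_0\eps_1^2\eps_2^2\sim2K\delta$. Asymptotic equality holds exactly when
$\eps_0\sim\eps_1\sim\eps_2$, which determines $p$ and $q$. Now apply
Theorem~\ref{th:asym}.
\end{proof}

If a direction is cut into $J$ cells of equal width $L$, the minimizer in
\eqref{eq:kappa} has nodal values proportional to $\sin(j\pi/J)$, and
\[
  \kappa(s^2)=s\,\frac{\cosh sL-\cos(\pi/J)}{\sinh sL}.
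\]
This is the function which gives the constant $K_J$ for strips in \cite{DGK}, where it
is evaluated at the lowest tangential frequency. For a cube divided into $J^d$ equal
cubes, \eqref{eq:K} gives $\theta_i=\eta/d$, so that
\begin{equation}\label{eq:KJ}
  K=s\,\frac{\cosh sL-\cos(\pi/J)}{\sinh sL},\quad s=\sqrt{\eta/d}\,;\qquad
  K=\frac{1-\cos(\pi/J)}L\quad\mbox{if $\eta=0$.}
\end{equation}

\subsection{Optimization when $J$ goes to infinity}

Let $\eta>0$ and let $L$ be fixed. Then the constant in \eqref{eq:KJ} decreases to
$K_\infty:=s\tanh(sL/2)>0$ as $J\to\infty$. With $K$ replaced by $K_\infty$,
Lemma~\ref{lem:upper} holds uniformly in $J$.

To see this, take $\hat\theta_i=\eta/d$ in its proof and estimate $\|T\|$ in all three
cases. By \eqref{eq:cell} this norm is bounded by the largest of three numbers which do
not depend on $J$. In Case 1 we have $z\ne0$, so the limit of the norm is smaller than
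one. In Case 2 we use that, for $\Re z\ge\eta/d$ and all $y$,
\[
  \Re\,y^*\Lambda(z)y\ge y^*\Lambda(\eta/d)y\ge K_\infty|y|^2 .
\]
Case 3 is unchanged. The parameters of Theorems~\ref{th:robin} and~\ref{th:ventcell},
computed with $K_\infty$, therefore achieve at least the corresponding rates for all
numbers of subdomains simultaneously.

\subsection{Comparison with strips}

Table~\ref{tab} compares our constants with those of \cite{DGK}. The powers of $\delta$
and $K$ agree, but all numerical factors differ. If the strip formulas are used in the
presence of cross points, even with the correct $K$, Theorem~\ref{th:asym} shows that the
rate $1-\rho$ is smaller than the one they predict by exactly the factor $\sqrt2$, for
both conditions.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Robin} & \multicolumn{3}{c|}{Ventcell}\\ \hline
 & $p$ & $1-\rho$ & $p$ & $q$ & $1-\rho$\\ \hline
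strips \cite{DGK} & $2^{-1/3}$ & $2^{4/3}$ & $2^{-3/5}$ & $2^{-1/5}$ & $2^{8/5}$\\
cross points, strip formulas & $2^{-1/3}$ & $2^{5/6}$ & $2^{-3/5}$ & $2^{-1/5}$ & $2^{11/10}$\\
cross points, optimal & $1$ & $2$ & $2^{-1/5}$ & $2^{-2/5}$ & $2^{6/5}$\\ \hline
\end{tabular}
\caption{Numerical factors in front of the powers of $K$ and $\delta$ in
Theorems~\ref{th:robin} and~\ref{th:ventcell}.}
\label{tab}
\end{table}

The rays $\arg s=\pm\pi/4$, on which the cross point modes lie, also govern Schwarz
waveform relaxation for the heat equation \cite{BGH}. At high frequencies, optimizing a
steady problem with cross points thus leads to the same min-max problem as optimizing a
time dependent problem without them.

The constant $K$ can matter much more than these factors. For the Laplace equation on
the unit square with $J\times J$ subdomains, $K=J(1-\cos(\pi/J))\approx\pi^2/(2J)$. The
two subdomain parameter $p=(\pi^2/2)^{1/3}\delta^{-1/3}$ of \cite{Gander06} is then too
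large for large $J$. By Theorem~\ref{th:asym}, in the limit $\delta\to0$ it gives a rate
which is smaller than the optimal one by the factor $2^{-1/3}(\pi/K)^{2/3}$. This factor
grows like $J^{2/3}$.

\section{Conclusions}

On Cartesian decompositions with exchange across faces, the convergence factor of
overlapping optimized Schwarz methods is given exactly by strip problems with complex
shifts. This yields convergence for all positive Robin and Ventcell parameters, in any
dimension and for any number of subdomains. For real $\eta\ge0$ it also yields the best
parameters in closed form. The low frequencies enter through one interface eigenvalue
$K$, and the high frequencies through modes localized at the cross points, which a two
subdomain analysis cannot see. Our proofs rely on the product structure. The sharp
constants for other junctions, for methods based on a partition of unity, and for
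nonreal $\eta$ are not determined here.

\end{document}
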